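\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[Signed Kazhdan-Lusztig Polynomials and Kostant's Laplacian]
{Computing Signed Kazhdan-Lusztig Polynomials with Kostant's Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signed Kazhdan-Lusztig polynomials record the signatures of the forms on the
levels of the Jantzen filtration of a Verma module. Yee showed that, up to
sign, they are classical Kazhdan-Lusztig polynomials evaluated at $-q$. We
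prove this by linear algebra, starting from Kostant's formula for the
Laplacian and textbook facts about Verma modules. The proof uses no
translation functors and no geometry. It does not assume the Kazhdan-Lusztig
or Jantzen conjectures: the multiplicities are obtained together with the
signs. It covers singular and non-integral weights, and supplies a factor
which the sign requires in the non-integral case.
\end{abstract}

\maketitle

\section{Introduction}
One approach to the Unitary Dual Problem is to follow the signature of an
invariant Hermitian form as the representation is deformed. The signature
changes only at reducibility points, and the change is governed by the forms
on the levels of the Jantzen filtration. For Verma modules, Yee \cite{Y08}
recorded these forms in signed Kazhdan-Lusztig polynomials, and in \cite{Y12}
she expressed them through the classical polynomials.

Her proof compares two recursions. It rests on the wall-crossing signs of
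\cite{Y05}, on the signed version in \cite{Y08} of Gabber and Joseph's
translation functor argument, and on Jantzen's Conjecture, which Beilinson
and Bernstein \cite{BB} proved using weights of perverse sheaves. Adams, van
Leeuwen, Trapa and Vogan proved the analogue for Harish-Chandra modules
(\cite{ALTV}, Theorem 20.6), again using \cite{BB}. Davis and Vilonen
\cite{DV1} reproved that analogue with mixed Hodge modules. Williamson
\cite{Wi} established a parallel alternation of signs for Soergel bimodules,
building on \cite{EW}.

We use none of these results. Our inputs are Kostant's Laplacian, the
theorems of Verma and Bernstein-Gelfand-Gelfand, and the defining identities
of the classical polynomials.

{\bf Main Theorem:}
Let $\g_0$ be a real semisimple Lie algebra of equal rank, and let $\lambda$
be an antidominant weight whose Verma module carries an invariant Hermitian
form. Let $w_0$ be the long element of the integral Weyl group $W_\lambda$.
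Let $x,y\in W_\lambda$, taken shortest in their cosets modulo the stabilizer
of $\lambda$ if $\lambda$ is singular. Then
$$P^{\lambda,w_0}_{w_0x,w_0y}(q)=
(-1)^{\epsilon(x\lambda-y\lambda)}\,(-1)^{(n(x\lambda)-n(y\lambda))/2}\,
P_{w_0x,w_0y}(-q).$$
Here $\epsilon$ is the $\bbZ_2$-grading of the root lattice by non-compact
roots, and $n(\mu)$ counts the positive roots $\alpha$ for which
$(\mu,\alpha^\vee)$ is positive and not an integer.

For integral $\lambda$ we have $n=0$, and this is the theorem of \cite{Y12},
with $\epsilon$ evaluated on the difference of the highest weights of the two
modules concerned. The factor involving $n$ is the counterpart of the
orientation numbers of \cite{ALTV}. It is absent from the arXiv text of
\cite{Y12}, but an example in Section 6 shows that it is needed.

The idea is to refine the signature to a $\bbZ$-grading, with the form
$(-1)^p$-definite in degree $p$. Kostant's formula constructs such a grading
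one weight at a time. The same formula shows that the degree in which a
composition factor occurs determines its Jantzen level.

Several ideas are borrowed. The sign pattern is the one conjectured by Schmid
and Vilonen \cite{SV} for Hodge filtrations, whose one-sided limits are
studied in \cite{DV2}. Positivity by induction on weights, using the Casimir
element, is the classical method for integrable modules (\cite{Kac}, Theorem
11.7). Passing to the compact form is a basic device of \cite{ALTV}, and
proving multiplicities together with signs is the strategy of \cite{EW}. The
operator $T$ in Section 4 is a truncated Demazure-Lusztig operator as in
\cite{SSV}; signature characters were related to Hall-Littlewood polynomials
in \cite{Y19}.

Section 2 contains definitions and background. We construct the grading in
Section 3 and compute graded characters in Section 4. The Main Theorem is
proved in Section 5, and Section 6 comments on its sign.

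\section{Signed and Classical Kazhdan-Lusztig Polynomials}
\begin{notation}
These conventions hold throughout.
\begin{itemize}
\item[-] $\g=\mfn\oplus\h\oplus\mfn^-$ is the complexification of $\g_0$,
with positive roots $\Delta^+$, half sum $\rho$, root lattice $\Lambda_r$ and
positive cone $\Lambda_r^+$.
\item[-] $\h$ is compact and weights lie in the real span $\h^*_\bbR$ of the
roots. In equal rank, these are the conditions for Verma modules to carry
invariant Hermitian forms.
\item[-] $e_\alpha,f_\alpha$ are root vectors in a split form $\g_\bbR$, with
Killing pairing $1$, exchanged by the Chevalley anti-involution. They are
chosen so that $(-1)^{\epsilon(\alpha)}f_\alpha$ is adjoint to $e_\alpha$ for
invariant Hermitian forms.
\item[-] $M(\nu)$ is the Verma module of highest weight $\nu-\rho$, with
maximal submodule $M'(\nu)$ and simple quotient $L(\nu)$. We write $V_\mu$
for the $\mu-\rho$ weight space of $V$.
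\item[-] $\lambda$ is antidominant, with integral roots $\Delta_\lambda$.
Length $\ell$ and Bruhat order refer to $W_\lambda$. The stabilizer of
$\lambda$ is $W_*$, and $W^\lambda$ is the set of shortest representatives of
$W_\lambda/W_*$.
\item[-] $\prec$ is the order generated by $s_\alpha\nu\prec\nu$ for
$\alpha\in\Delta^+$ with $(\nu,\alpha^\vee)\in\bbZ_{>0}$. On
$W_\lambda\lambda$ it is the Bruhat order of $W^\lambda$, which is graded by
$\ell$ (\cite{BjB}, Theorem 2.5.5).
\item[-] $o(\mu)=\#\{\alpha\in\Delta^+:(\mu,\alpha)>0\}$. Thus
$o(x\lambda)=\ell(x)+n(x\lambda)$ for $x\in W^\lambda$.
\end{itemize}
\end{notation}

Fix an analytic path $\delta_t=t\delta+O(t^2)$ in $\h_\bbR^*$, where $\delta$
is regular and $(\delta,\alpha)>0$ for all $\alpha\in\Delta_\lambda^+$. This
includes every $\delta$ in $w_0$ times the open antidominant chamber, which
is the meaning of the superscript $w_0$.

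\begin{definition}
Realize the modules $M(\nu+\delta_t)$ on $U(\mfn^-)$, with invariant
Hermitian forms $\langle\cdot,\cdot\rangle_t$ equal to $1$ on the generator.
The $j$th term of the Jantzen filtration of $M(\nu)$ consists of the values
$m(0)$ of power series $m(t)$ with $\langle m(t),\cdot\rangle_t=O(t^j)$. The
$j$th quotient $M(\nu)_{\langle j\rangle}$ carries the form
$\lim_{t\to0}t^{-j}\langle m(t),m'(t)\rangle_t$. Let $ch_s$ denote the
character in which dimensions are replaced by signatures (positive minus
negative). For $x,y\in W^\lambda$, the signed Kazhdan-Lusztig polynomials of
\cite{Y08} are given by
$$ch_sM(x\lambda)_{\langle j\rangle}=\sum_y k_{x,y,j}\,ch_sL(y\lambda),\qquad
P^{\lambda,w_0}_{w_0x,w_0y}(q)=\sum_j k_{x,y,j}\,q^{(\ell(x)-\ell(y)-j)/2}.$$
\end{definition}

On $M(\nu)_\mu$, the invariant form is $(-1)^{\epsilon(\nu-\mu)}$ times the
Hermitian extension of the real contravariant form, for which $f_\alpha$ is
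adjoint to $e_\alpha$. Changing to contravariant forms therefore multiplies
$k_{x,y,j}$ by $(-1)^{\epsilon(x\lambda-y\lambda)}$. From now on we work with
$\g_\bbR$, and $\langle\cdot,\cdot\rangle$ is contravariant.

\begin{theorem}\label{BGG}
(Verma, Bernstein-Gelfand-Gelfand; \cite{H}, Theorems 4.2, 4.6, 5.1)
Every composition factor of $M'(\nu)$ is an $L(\mu)$ with $\mu\prec\nu$. If
$\mu\prec\nu$, then $\operatorname{Hom}(M(\mu),M(\nu))$ is one-dimensional,
spanned by an embedding.
\end{theorem}

We normalize the classical $R$-polynomials and $P$-polynomials of $W_\lambda$
by
$$r_{x,z}=v^{\ell(z)-\ell(x)}R_{z,x}(v^2),\qquad
h_{x,z}=v^{\ell(x)-\ell(z)}P_{w_0x,w_0z}(v^{-2}).$$
Both equal $1$ if $z=x$ and vanish unless $z\le x$. By Section 2 of
\cite{KL}, for a simple reflection $s$ of $W_\lambda$:
\begin{itemize}
\item[a)] If $sx<x$, then $r_{x,z}=r_{sx,sz}$ for $sz<z$, and
$r_{x,z}=r_{sx,sz}+(v-v^{-1})r_{sx,z}$ for $sz>z$. If $x$ covers $z$, then
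$r_{x,z}=v-v^{-1}$.
\item[b)] $h_{x,y}(v)=\sum_z r_{x,z}\,h_{z,y}(v^{-1})$, and
$h_{x,y}\in v\bbZ[v]$ for $x\ne y$.
\item[c)] $h_{zs,y}=v\,h_{z,y}$ if $zs>z$ and $ys>y$.
\end{itemize}
For $x,z\in W^\lambda$ put $r'_{x,z}=\sum_{w\in W_*}v^{-\ell(w)}r_{x,zw}$, so
that $r'=r$ for regular $\lambda$. This matrix is unitriangular, and
$r'_{x,z}=v-v^{-1}$ if $x$ covers $z$. By b) and c),
\begin{equation}\label{KLeq}
h_{x,y}(v)=\sum_{z\in W^\lambda}r'_{x,z}\,h_{z,y}(v^{-1}),\qquad
h_{y,y}=1,\qquad h_{x,y}\in v\bbZ[v]\ \ (x\neq y)
\end{equation}
for $x,y\in W^\lambda$. These conditions have only one solution, because they
express $h_{x,y}(v)-h_{x,y}(v^{-1})$ through the $h_{z,y}$ with $z<x$.

\section{Polarizing Irreducible Highest Weight Modules}
\begin{notation}
Let $K\supset\bbR$ be an ordered field and let $\nu\in\h_\bbR^*\otimes K$.
\begin{itemize}
\item[-] $V=\bigoplus_{\mu\in\nu-\Lambda_r^+}V_\mu$ is a
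$\g_\bbR\otimes K$-module with finite-dimensional weight spaces and a
non-degenerate symmetric contravariant form. The Casimir element acts on it
by $|\nu|^2-|\rho|^2$.
\item[-] For a given $\mu$, $C^i=(V\otimes\bigwedge^i\mfn^-)_\mu$. It carries
the product form, the monomials in the $f_\alpha$ being orthonormal.
\item[-] $\partial:C^{i+1}\to C^i$ is the boundary map for
$H_*(\mfn^-,V)$, with $\partial(m\otimes f)=fm$.
\item[-] $d$ is the adjoint of $\partial$. It is
$\sum_\alpha e_\alpha\otimes(f_\alpha\wedge\cdot)$ plus an operator on the
second factor alone.
\end{itemize}
\end{notation}

Kostant's formula (\cite{Ko}, Theorem 5.7; \cite{Ku}, Theorem 3.4.2) states
that
\begin{equation}\label{Kostant}
d\partial+\partial d=c,\qquad\text{where } c=\tfrac12(|\nu|^2-|\mu|^2).
\end{equation}
It comes from an identity in $U(\g)\otimes\operatorname{End}(\bigwedge\mfn^-)$,
so it holds for every such $V$ and $K$.

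\begin{definition}
A \emph{polarization} of $V$ is an orthogonal grading
$V_\mu=\bigoplus_{p\in\bbZ}V^p_\mu$ of each weight space such that
$(-1)^p\langle\cdot,\cdot\rangle$ is positive definite on $V^p$ and
$\mfn V^p\subset V^p+V^{p-1}$.
\end{definition}

The first factor then gives a grading $C^i=\bigoplus_pC^{i,p}$, and the word
\emph{degree} always refers to $p$. We write
$$d=a+b,\qquad\text{with $a$ of degree $0$ and $b$ of degree $-1$.}$$
Setting $(w|w')=(-1)^p\langle w,w'\rangle$ for $w$ of degree $p$ defines a
positive definite form. In particular, $\langle\cdot,\cdot\rangle$ is
non-degenerate on every graded subspace.

\begin{theorem}\label{Existence}
$L(\nu)$ has a polarization with its highest weight vector in degree $0$.
\end{theorem}
\begin{proof}
Let $\mu\ne\nu$, and suppose that the weight spaces above $\mu$ have been
graded as required. Then $C^1$ and $C^2$ are graded and $a,b:C^1\to C^2$ are
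defined. We must grade $C^0=L(\nu)_\mu$, on which $d$ is injective.

Suppose $c\ge0$. Let $Z=C^1\cap\ker a$ and put $C^{0,p}=\partial Z^p$. For
$w\in Z^p$ and $w'\in Z$, formula (\ref{Kostant}) gives
$$d\partial w=cw-\partial bw,\qquad
\langle\partial w,\partial w'\rangle=(-1)^p\big(c\,(w|w')+(bw|bw')\big).$$
By the first equation, $\mfn$ maps $\partial w$ into degrees $p$ and $p-1$.
It also shows that $\partial$ vanishes on
$Z_0=\{w\in Z:cw=0,\ bw=0\}$. By the second, the spaces $\partial Z^p$ are
mutually orthogonal and $(-1)^p$-definite, and $Z_0$ is the whole kernel of
$\partial|_Z$.

It remains to see that $\partial Z=C^0$. The graded space $Z_0$ is
non-degenerate and orthogonal to $dC^0$, so $Z_0\cap dC^0=0$. Both lie in
$\ker d$. The component of highest degree of an element of $\ker d$ lies in
$\ker a$. Hence
$$\dim Z_0+\dim C^0\le\dim(C^1\cap\ker d)\le\dim Z,$$
as required.

If $c<0$, let $Z=C^1\cap\ker b$ and put $C^{0,p+1}=\partial Z^p$. Now
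$d\partial w=cw-\partial aw$ and
$\langle\partial w,\partial w'\rangle=(-1)^{p+1}(-c\,(w|w')+(aw|aw'))$. The
same argument applies, with $Z_0=0$ and components of lowest degree.
\end{proof}

Now let $V$ be polarized, and let $*$ denote adjoints for $(\cdot|\cdot)$, so
that $\partial=a^*-b^*$. Put $\Box_a=aa^*+a^*a$ and $\Box_b=bb^*+b^*b$.
Separating degrees in $d^2=0$ and in (\ref{Kostant}) gives analogues of the
K\"ahler identities:
\begin{equation}\label{Kahler}
a^2=b^2=0,\qquad a^*b+ba^*=0,\qquad \Box_a-\Box_b=c.
\end{equation}
We will use the following consequences.
\begin{itemize}
\item[-] $\Box_a$ and $\Box_b$ commute with all of $a,b,a^*,b^*$.
\item[-] If $c>0$, then $\Box_a$ is invertible, so $(C,a)$ is exact. If
$c<0$, then $(C,b)$ is exact.
\item[-] On $C^0$ we have $a^*b=b^*a=0$. So $(aC^0|bC^0)=0$, and
$\partial a=\Box_a$, $\partial b=-\Box_b$ on $C^0$.
\end{itemize}

The \emph{harmonic space} $\cH^i(V)_\mu$ is the kernel of
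$\Box=\Box_a+\Box_b$ on $C^i$, that is, the common kernel of $a,b,a^*,b^*$.
It is graded, killed by $\partial$ and orthogonal to the image of $\partial$.
It therefore embeds in $H_i(\mfn^-,V)_\mu$.

\begin{lemma}\label{Semisimple}
Let $V$ be polarized. The space $I_\eta$ of vectors in $V_\eta$ killed by
$\mfn$ equals $\cH^0(V)_\eta$, and
$V\cong\bigoplus_\eta I_\eta\otimes L(\eta)$ compatibly with forms and
gradings.
\end{lemma}
\begin{proof}
If $m\in C^0$ and $dm=0$, then $am=bm=0$ because $(am|bm)=0$. This proves the
first claim. So $I=\bigoplus I_\eta$ is graded, hence non-degenerate. As
$I=(\mfn^-V)^\perp$, we get $V=I\oplus\mfn^-V$. Thus
$\bigoplus I_\eta\otimes M(\eta)\to V$ is onto. It preserves forms by
contravariance, so its kernel is the radical
$\bigoplus I_\eta\otimes M'(\eta)$.

The tensor product grading is a second polarization of $V$, agreeing with the
first on $I$. If $c\geq0$, then $\ker\Box_a=\ker\Box$, so
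$C^0=I_\mu\oplus\Box_aC^0$ and $C^1\cap\ker a=\cH^1\oplus aC^0$. Hence
$V^p_\mu=I^p_\mu\oplus\partial(C^{1,p}\cap\ker a)$. If $c<0$, then likewise
$V_\mu^{p+1}=\partial(C^{1,p}\cap\ker b)$. So the two polarizations agree, by
downward induction on $\mu$.
\end{proof}

\begin{lemma}\label{Chain}
Let $K=\bbR$. If $\cH^i(L(\nu))_\mu\ne0$, there is a chain
$\mu=\eta_0\prec\cdots\prec\eta_i=\nu$.
\end{lemma}
\begin{proof}
We prove this for $H_i(\mfn^-,L(\nu))_\mu$. The case $i=0$ is clear. For
$i>0$, this group embeds in $H_{i-1}(\mfn^-,M'(\nu))_\mu$, because $M(\nu)$
is free over $U(\mfn^-)$. Apply induction to the composition factors of
$M'(\nu)$, using Theorem \ref{BGG}.
\end{proof}

\section{Graded Characters of Deformed Verma Modules}
\begin{notation}
Let $\nu\in W_\lambda\lambda$ and let $\sigma=\pm1$.
\begin{itemize}
\item[-] $A=\bbR[[\tau]]$ and $K=\bbR((\tau))$, ordered with $\tau$ a positive
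infinitesimal. A bar denotes reduction modulo $\tau$. We put
$t=\sigma\tau^2$.
\item[-] $M_A\subset M_K$ are the Verma modules $M(\nu+\delta_t)$ over $A$ and
$K$. We index their weight spaces by $\mu$ rather than $\mu+\delta_t$.
\item[-] $u=v^{-2}$, and $\dim_uY=\sum_pu^p\dim Y^p$ for a graded space $Y$.
\end{itemize}
\end{notation}

For $M_K$ we have $c=\frac12(|\nu|^2-|\mu|^2)+(\nu-\mu,\delta_t)$. Our
assumption on $\delta$ gives:
\begin{equation}\label{csign}
\text{if $\mu\prec\nu$, then $c$ is $\sigma\tau^2$ times a positive unit of $A$.}
\end{equation}

By Theorem \ref{BGG}, $M(\nu+\delta_t)$ is simple for small real $t\neq0$, so
the form on $M_K$ is non-degenerate. Polarize $M_K$ by applying Theorem
\ref{Existence} over the ordered subfield $\bbR((t))$. Positive elements of
that subfield are squares in $K$. So $M_K$ has a basis of homogeneous weight
vectors which is orthonormal for $(\cdot|\cdot)$. A sum of squares in $K$
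lies in $A$ only if each term does, so the $A$-span of this basis is
$$N=\{m\in M_K:(m|m)\in A\}.$$

\begin{lemma}
$N$ is stable under $\g_\bbR$. In particular, $M_A\subset N$.
\end{lemma}
\begin{proof}
By adjointness it suffices to show that $\mfn N_\mu\subset N$. Assume this
for higher weights. Then $a,b:C^1\to C^2$ have entries in $A$ in orthonormal
bases. Hence so does the operator $c-a^*a+b^*b=aa^*-bb^*$ on $C^1$. Its square
is $(aa^*)^2+(bb^*)^2$. Taking the trace shows that $aa^*$ and $bb^*$ have
entries in $A$. Taking their traces shows the same for $a,b:C^0\to C^1$.
\end{proof}

Thus $\bar N=N/\tau N$ is a polarized real module with the character of
$M(\nu)$. By Lemma \ref{Semisimple} and Theorem \ref{BGG},
\begin{equation}\label{Nbar}
\bar N=\bigoplus_{\eta\preceq\nu}I_\eta\otimes L(\eta),\qquad
\cH^i(\bar N)_\mu=\bigoplus_{\eta\preceq\nu}I_\eta\otimes\cH^i(L(\eta))_\mu.
\end{equation}
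The latter space vanishes unless $\mu\preceq\nu$, by Lemma \ref{Chain}.

For a polarized real module $V$, put
$$E(V)=\sum_\mu(\dim_uV_\mu)\,e^\mu\prod_{\alpha\in\Delta^+}(1-ue^{-\alpha}),
\qquad D=\prod_{\alpha\in\Delta^+}\frac{1-e^{-\alpha}}{1-ue^{-\alpha}},$$
expanded in the $e^{-\alpha}$. Write $E^\pm_\nu=E(\bar N)$ for $\sigma=\pm1$.
Call a weight $\mu$, or a term $e^\mu$, \emph{interior}, \emph{boundary} or
\emph{exterior} according as $|\mu|$ is less than, equal to or greater than
$|\nu|$.

\begin{lemma}\label{Support}
$E_\nu^\pm$ has no exterior terms, and so is a finite sum. $E^\pm_\nu D$ has
no interior terms. The only boundary term of $E_\nu^-$, and of $E^+_\nu D$,
is $e^\nu$.
\end{lemma}
\begin{proof}
The coefficient of $e^\mu$ in $E^\pm_\nu$ is $\sum_i(-u)^i\dim_uC^i$, which
vanishes if $b$ is exact. In $E_\nu^\pm D$ it is $\sum_i(-1)^i\dim_uC^i$,
which vanishes if $a$ is exact. We may compute with either $M_K$ or $\bar N$.
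If $|\mu|\ne|\nu|$ or $\mu\prec\nu$, use $M_K$ and the sign of $c$. For any
other $\mu\neq\nu$, use $\bar N$: there $\Box_a=\Box_b$ is invertible, since
the harmonic space is zero.
\end{proof}

\begin{proposition}\label{Characters}
For $x\in W^\lambda$,
$$v^{o(x\lambda)}E^+_{x\lambda}
=\sum_{z\in W^\lambda}r'_{x,z}\,v^{o(z\lambda)}E^-_{z\lambda}.$$
\end{proposition}
\begin{proof}
A non-zero finite sum $X$ shares a term with $XD$, namely any highest term.
With Lemma \ref{Support}, this has two consequences. First, it suffices to
compare the boundary terms of the two sides. Second, $E^+_\nu$ is the only
finite sum $X$ without exterior terms for which $XD-e^\nu$ has only exterior
terms. In particular it does not depend on the path.

Let $\alpha$ be a simple root of $\Delta^+$ with $(\nu,\alpha)<0$. Put
$s=s_\alpha$ and $\xi=e^{-\alpha}$, and choose $\kappa\in(0,1]$ congruent to
$(\nu,\alpha^\vee)$ modulo $\bbZ$. For finite sums with exponents in
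$\nu+\Lambda_r$, define
$$TX=\frac{(1-u\xi)\,sX-(1-u)\,\xi^\kappa X}{1-\xi}.$$
With $l=(\mu,\alpha^\vee)$ and $i$ running over integers, this reads
\begin{equation}\label{Tmonomial}
Te^\mu=e^{s\mu}\Big(1+(1-u)\sum_{0<i\le-l}\xi^i-(1-u)\sum_{-l<i\le0}\xi^i\Big).
\end{equation}
All exponents here lie on the segment from $\mu$ to $s\mu$.

We claim that $TE^+_\nu=E^+_{s\nu}$. The left side has no exterior terms. Put
$G=E^+_\nu D$, and write $G(\eta)$ for its coefficients. The factors of $D$
other than that for $\alpha$ are permuted by $s$, so
$$(TE_\nu^+)D=s\Big(G+\frac{(1-u)\xi}{1-\xi}G\Big)
-\frac{(1-u)\xi^\kappa}{1-\xi}G.$$
The coefficient at $\eta\in s\nu+\Lambda_r$ is therefore
$$G(s\eta)+(1-u)\sum_{k\in\bbR_{>0}}\big(G(s\eta+k\alpha)-G(\eta+k\alpha)\big).$$
After cancellation, the sum involves only the segment between $\eta$ and
$s\eta$ with its lower end removed. If $\eta$ is not exterior, then $G$ can
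be non-zero on this segment only at $\nu$. But $\nu$ could only be the lower
end, since it is a boundary weight with $(\nu,\alpha)<0$. So the coefficient
is $G(s\eta)$, which proves the claim.

For $z\in W^\lambda$ and $w\in W_*$, put
$[zw]=v^{o(z\lambda)-\ell(w)}e^{z\lambda}$. We must show that, modulo
interior terms,
$$v^{o(x\lambda)}E^+_{x\lambda}\equiv\sum_{z\in W_\lambda}r_{x,z}\,[z].$$
We use induction on $o(x\lambda)$, for all antidominant $\lambda$ at once. If
$o(x\lambda)=0$, then $x=1$ and all lower weights are exterior, so both sides
are $e^\lambda$. Otherwise choose a simple root $\alpha$ of $\Delta^+$ with
$(x\lambda,\alpha)>0$. By the claim, the left side is
$vT(v^{o(sx\lambda)}E^+_{sx\lambda})$. For $z\in W_\lambda$, formula
(\ref{Tmonomial}) gives $vT[z]$ as follows.

If $\alpha\notin\Delta_\lambda$, then $s\lambda$ is antidominant and
$z\mapsto szs$ is an isomorphism of Coxeter systems
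$W_\lambda\to W_{s\lambda}$. Here $vT$ carries the symbol $[szs]$ for
$s\lambda$ to the symbol $[z]$ for $\lambda$, modulo interior terms.

If $\alpha\in\Delta_\lambda$, then $s$ is simple in $W_\lambda$, and $sx<x$
lies in $W^\lambda$. Here $vT[z]\equiv[sz]$ if $sz<z$, and
$vT[z]\equiv[sz]+(v-v^{-1})[z]$ if $sz>z$. (When $sz\lambda=z\lambda$, each
formula reads $vT[z]=v[z]$.) This is recursion a) for $r_{x,z}$.
\end{proof}

\section{Comparing Degrees and Jantzen Levels}
\begin{notation}
We keep the notation of Section 4 and add:
\begin{itemize}
\item[-] $F_j$ is the image of $N\cap\tau^{-j}M_A$ in $\bar N$. It is a
submodule, so $F_j=\bigoplus_\eta(F_j\cap I_\eta)\otimes L(\eta)$. We have
$F_0=L(\nu)$, and we put $F_{-1}=0$.
\item[-] The \emph{level} of a non-zero vector of $\bar N$ is the least $j$
for which it lies in $F_j$. Levels in $\bar N\otimes\mfn^-$ are defined by
the $F_j\otimes\mfn^-$.
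\end{itemize}
\end{notation}

\begin{proposition}\label{Key}
For all $\nu\in W_\lambda\lambda$, all $\mu\in\nu-\Lambda_r^+$ and both signs
$\sigma$:
\begin{enumerate}
\item[(i)] $Y=\cH^1(L(\nu))_\mu$ vanishes outside degree
$p_0=\frac12(o(\nu)-o(\mu)-1)$.
\item[(ii)] $(M_A)_\mu$ is graded, that is, spanned by homogeneous vectors.
\item[(iii)] Non-zero vectors of $I^p_\mu$ have level
$j(p)=\sigma(o(\nu)-o(\mu)-2p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the height of $\nu-\mu$; the case $\mu=\nu$ is trivial.
In the complex $C$ of $M_K$, consider the lattices
$$B=(N\otimes\textstyle\bigwedge\mfn^-)_\mu,\qquad
\Gamma=(M_A\otimes\mfn^-)_\mu\subset B^1.$$
We have $(M_A)_\mu=\partial\Gamma$. By induction, $\Gamma$ and
$(M_A\otimes\bigwedge^2\mfn^-)_\mu$ are graded. As $d$ and $\partial$ map
these lattices to each other, $a^*a$ and $b^*b$ preserve $\Gamma$.

For an endomorphism $X$ of a lattice, Hensel's lemma gives an idempotent
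$\pi_X\in A[X]$ which reduces to the projection onto the generalized kernel
of $\bar X$. Being a polynomial in $X$, it preserves every $X$-stable
lattice.

\emph{Step 1: splitting off the harmonic part.}
Put $S=\pi_\Box B$ and $S'=(1-\pi_\Box)B$. Both are graded and stable under
$a,b,a^*,b^*$. Since $\bar S=\cH(\bar N)_\mu$,
\begin{equation}\label{small}
\text{each of $a,b,a^*,b^*$ maps $S$ into $\tau S$.}
\end{equation}
We claim that $\pi_\Box$ preserves $\Gamma$. We may assume $S\ne0$, so that
$\bar c=0$. Let $X=a^*a+b^*b$ on $B^1$. If $\bar Xw=0$, then $aw=bw=0$, so
$aa^*w=bb^*w$ by (\ref{Kahler}). These two vectors are orthogonal for
$(\cdot|\cdot)$, hence zero. Thus the self-adjoint operators $\bar X$ and
$\bar\Box$ have the same kernel in $\bar B^1$. The idempotents $\pi_X$ and
$\pi_\Box$ on $B^1$ commute and have the same reduction, so they are equal.
As $X$ preserves $\Gamma$, the claim follows. Therefore
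\begin{equation}\label{split}
(M_A)_\mu=\partial(\Gamma\cap S)\oplus\partial(\Gamma\cap S')
\subset S^0\oplus S'^0=N_\mu.
\end{equation}

\emph{Step 2: the second summand is graded.}
Suppose $c\ge0$; otherwise exchange the roles of $a$ and $b$. Then
$\Box_a=\frac12(\Box+c)$ is an automorphism of $S'$, because its reduction is
positive definite. So $S'^1=aS'^0\oplus a^*S'^2$. The operator $a^*a$ is zero
on the first summand and an automorphism of the second. The projection onto
the first is therefore $\pi_{a^*a}$, and $\Gamma\cap S'$ splits accordingly
into two graded lattices. On the first $\partial=a^*$, and on the second
$\partial=-b^*$. Both maps are homogeneous, so $\partial(\Gamma\cap S')$ is
graded.

Unless $\mu\prec\nu$, we have $S=0$ and the proof is finished. Assume from
now on that $\mu\prec\nu$.

\emph{Step 3: the lattice $\Gamma\cap S$.}
By (\ref{Nbar}) and Lemma \ref{Chain},
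$$\bar S^1=Y\oplus\bigoplus_{\mu\prec\eta\prec\nu}
I_\eta\otimes\cH^1(L(\eta))_\mu,$$
compatibly with the filtration by levels. The summand $Y$ has level $0$. By
(i) for $(\eta,\mu)$, the degree $p$ part of the summand for $\eta$ comes
from degree $p-\frac12(o(\eta)-o(\mu)-1)$ of $I_\eta$. By (iii) for
$(\nu,\eta)$, it has level $2\sigma(p_0-p)$. Now the filtration of $\bar B^1$
by levels records the elementary divisors of $\Gamma\subset B^1$, and both
lattices are split by $\pi_\Box$ and by degrees. So $S^{1,p}$ has a basis
$g_i$ such that the $\tau^{j_i}g_i$ are a basis of $\Gamma\cap S^{1,p}$, where
\begin{equation}\label{divisors}
j_i=0\text{ for $\dim Y^p$ indices},\qquad
j_i=2\sigma(p_0-p)\text{ for the others.}
\end{equation}

\emph{Step 4: proof of (i).}
The graded space $Y$ does not depend on $\sigma$, so we may choose $\sigma$.

Suppose first that $\nu$ covers $\mu$, and take $\sigma=1$. Then $\bar S^1=Y$,
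and $S^i=0$ for $i\ge2$ by Lemma \ref{Chain}. Since $c>0$, the differential
$a$ is exact over $K$, so $\dim_u\bar S^0=\dim_uY$. Since $\bar c=0$, the
differential $b$ is exact on $S'$. The coefficient of $e^\mu$ in $E^+_\nu$ is
thus $(1-u)\dim_uY$. By Proposition \ref{Characters} and Lemma \ref{Support},
it is also $v^{o(\mu)-o(\nu)}(v-v^{-1})=(1-u)u^{p_0}$. This gives (i).

Suppose next that $\mu\prec\eta\prec\nu$ for some $\eta$, and that $Y^p\ne0$
with $p\ne p_0$. Choose $\sigma$ so that $\sigma(p_0-p)<0$. In degrees $p-1$,
$p$ and $p+1$, the integers $j_i$ in (\ref{divisors}) are then at most $1$.
So $\tau S^1\subset\Gamma$ in these degrees. As $Y$ has level $0$, we can pick
$w\in\Gamma\cap S^{1,p}$ with $0\neq\bar w\in Y$. By (\ref{small}),
$d\partial w$ lies in $\tau^2S^1$. It involves only these three degrees, so
it lies in $\tau\Gamma$.

This says that the image $m$ of $\partial w$ in $M_A/\tau M_A=M(\nu)$ is
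killed by $\mfn$. By Theorem \ref{BGG}, $m$ is a multiple of the generator of
$M(\mu)\subset M(\eta)\subset M'(\nu)$. Hence $m=\partial w'$ for some
$w'\in M'(\nu)\otimes\mfn^-$. Then $w-w'$ gives a cycle in
$M(\nu)\otimes\mfn^-$, which is a boundary because $M(\nu)$ is free. Its
image $\bar w$ in $L(\nu)\otimes\mfn^-$ is a boundary too. This is impossible
for a non-zero harmonic vector, so (i) holds.

\emph{Step 5: proof of (ii) and (iii).}
We have $\bar S^0=I_\mu$. By (\ref{split}) and Step 2, it suffices to show
that
$$\partial(\Gamma\cap S)=\bigoplus_p\tau^{j(p)}S^{0,p}.$$
By (i) and (\ref{divisors}),
$\Gamma\cap S^{1,p}=\tau^{2\sigma(p_0-p)}S^{1,p}$ for every $p$.

Let $\sigma=1$. Then $\Gamma\cap S^{1,p}=\tau^{j(p)-1}S^{1,p}$. By
(\ref{small}), $\partial$ maps this into $\tau^{j(p)}(S^{0,p}+S^{0,p+1})$.
Since $j(p)>j(p+1)$, the left side is contained in the right. Conversely,
$\Gamma\cap S$ contains $\tau^{j(p)-2}aS^{0,p}$, whose image under $\partial$
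is $\tau^{j(p)}(\tau^{-2}\Box_a)S^{0,p}$. By (\ref{small}) and (\ref{csign}),
the operator $\tau^{-2}\Box_a=\tau^{-2}c+\tau^{-2}\Box_b$ preserves $S^{0,p}$
and has positive definite reduction. It is thus an automorphism, which gives
the other inclusion.

Let $\sigma=-1$. Then $\Gamma\cap S^{1,p-1}=\tau^{j(p)-1}S^{1,p-1}$ and
$j(p)>j(p-1)$. The same argument applies with $b$ in place of $a$, using
$\tau^{-2}\Box_b=-\tau^{-2}c+\tau^{-2}\Box_a$.
\end{proof}

We can now read off the multiplicities and the signs together.

\begin{proof}[Proof of the Main Theorem]
Let $\nu=x\lambda$. Symmetric forms over $\bbR[[t]]$ and over $A$ can be
diagonalized. In particular, extending scalars from $\bbR[[t]]$ to $A$ does
not change the Jantzen filtration. By (ii), $M_A$ has an orthogonal basis of
homogeneous weight vectors. We may write it as $\tau^{j_i}g_i$, where the
$g_i$ are an orthonormal basis of $N$.

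The $\g_\bbR$-module $\{m\in M_A:\langle m,M_A\rangle\subset t^jA\}$ has the
basis $\tau^{j+|j-j_i|}g_i$. So $m\mapsto\overline{\tau^{-j}m}$ maps it to
$\bar N$, and identifies $M(\nu)_{\langle j\rangle}$ with the span of the
$\bar g_i$ having $j_i=j$. This span is $F_j\cap F_{j-1}^\perp$. By (iii),
\begin{equation}\label{layers}
M(\nu)_{\langle j\rangle}\cong
\bigoplus_{\mu\preceq\nu}I_\mu^{(o(\nu)-o(\mu)-\sigma j)/2}\otimes L(\mu),
\end{equation}
where terms of non-integral degree are zero. For $\sigma=1$ this is an
isometry, because $t^j=\tau^{2j}$.

Put $m_{x,y}(v)=\sum_j[M(x\lambda)_{\langle j\rangle}:L(y\lambda)]\,v^j$.
By (\ref{Nbar}) and (\ref{layers}),
$$v^{o(x\lambda)}E^\pm_{x\lambda}
=\sum_{y\in W^\lambda}m_{x,y}(v^{\pm1})\,v^{o(y\lambda)}E(L(y\lambda)).$$
The $E(L(y\lambda))$ are linearly independent, so Proposition
\ref{Characters} gives $m_{x,y}(v)=\sum_zr'_{x,z}m_{z,y}(v^{-1})$. Since
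$M(\nu)_{\langle0\rangle}=L(\nu)$, the $m_{x,y}$ satisfy all of (\ref{KLeq}).
Hence $m_{x,y}=h_{x,y}$. That is,
$[M(x\lambda)_{\langle j\rangle}:L(y\lambda)]$ is the coefficient of $q^i$ in
$P_{w_0x,w_0y}$, where $i=\frac12(\ell(x)-\ell(y)-j)$.

By (\ref{layers}) with $\sigma=1$, all these copies of $L(y\lambda)$ carry
the sign $(-1)^p$, where
$$p=\tfrac12\big(o(x\lambda)-o(y\lambda)-j\big)
=i+\tfrac12\big(n(x\lambda)-n(y\lambda)\big).$$
(The case $y=1$, $i=0$ shows that all $n(x\lambda)$ have the same parity.)
The factor $(-1)^i$ replaces $q$ by $-q$. Returning to invariant Hermitian
forms contributes $(-1)^{\epsilon(x\lambda-y\lambda)}$, and the theorem
follows.
\end{proof}

\section{Conclusion}
If the simple roots of $\Delta_\lambda^+$ are simple in $\Delta^+$, then
$W_\lambda$ permutes the non-integral positive roots, and the factor
involving $n$ equals $1$. In general it cannot be dropped. Take
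$\g_0=\mathfrak{su}(3)$ and $\lambda=-\rho/2$, so that $W_\lambda=\{1,w_0\}$.
Let $f_1,f_2$ be Chevalley generators, let $m_0$ generate $M(\rho/2+t\rho)$,
and put $k=t-\frac12$. The Gram matrix of $f_1f_2m_0$ and $f_2f_1m_0$ is
$$\begin{pmatrix}k(k+1)&k^2\\k^2&k(k+1)\end{pmatrix}.$$
The sum of these two vectors spans its radical at $t=0$ and has norm
$2t(2t-1)$. So $P^{\lambda,w_0}_{1,w_0}=-1$, although $\epsilon=0$ and
$P_{1,w_0}=1$. This agrees with $n(\rho/2)-n(-\rho/2)=2$.

The argument of $\epsilon$ also matters. Read literally, the statement in the
arXiv text of \cite{Y12} applies the subscripts $w_0x$ and $w_0y$ to
$\lambda$. Take $\mathfrak{su}(2,1)$ with $\alpha_1$ compact and $\alpha_2$
non-compact, and let $\lambda=-\rho$, $x=s_1$, $y=1$. In $M(x\lambda+t\rho)$
the vector $f_1m_0$ has norm $t$, so the signed polynomial is $1$. Here
$\epsilon(x\lambda-y\lambda)=0$, whereas
$\epsilon(w_0x\lambda-w_0y\lambda)=1$.

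The proof has also recovered, for real weights, the semisimplicity of the
Jantzen levels and their multiplicities, known from \cite{BB}. We have not
compared the grading of Theorem \ref{Existence} with the geometric Hodge
filtration. Such a comparison would bear on the conjecture of \cite{SV} for
highest weight modules.

\end{document}
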